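\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\n}{\vec{n}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}

\begin{document}
\title{A Short Proof of the Vanishing Viscosity Rates for 3D Navier-Stokes Equations with a Navier-Slip Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations in a smooth bounded domain of $\R^3$ under the slip condition $u\cdot\n=0$, $\curl u\times\n=0$. A theorem of Wang, Xin and Zang states that, as the viscosity $\nu$ tends to zero, the solution approaches the Euler flow at the rate $\nu^{1/4}$ in $C([0,T];H^1(\Omega))$ and at the rate $\nu^{1/2}$ in $L^\infty((0,T)\times\Omega)$. We give a short proof. We first write the boundary layer of the vorticity by an explicit formula. Both rates then follow from the basic energy estimate and one $L^4$-estimate of the remaining vorticity. No uniform regularity theorem is used, and $T$ may be any time before the Euler solution loses smoothness.
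\end{abstract}

\section{Introduction}

This paper deals with the inviscid limit for an incompressible fluid that slips along the boundary of a bounded domain $\Omega\subset\R^3$. The velocity $u^\nu$ and the pressure $\pi^\nu$ satisfy
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\p_t u^\nu-\nu\Delta u^\nu+u^\nu\cdot\nabla u^\nu+\nabla\pi^\nu=0, &\mbox{in }\Omega\times(0,T),\\[1mm]
\di u^\nu=0, &\mbox{in }\Omega\times(0,T),\\[1mm]
u^\nu|_{t=0}=u_0, &\mbox{in }\Omega,
\end{array}\right.
\end{equation}
together with the Navier-slip condition
\begin{equation}\label{BC}
u^\nu\cdot\n=0,\qquad (\curl u^\nu)\times\n=0,\qquad\mbox{on }\p\Omega\times(0,T),
\end{equation}
in which $\n$ is the exterior unit normal. The expected limit is the solution of the Euler equations
\begin{equation}\label{EU}
\left\{\begin{array}{ll}
\p_t u^0+u^0\cdot\nabla u^0+\nabla\pi^0=0,\quad \di u^0=0, &\mbox{in }\Omega\times(0,T),\\[1mm]
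u^0\cdot\n=0, &\mbox{on }\p\Omega\times(0,T),\\[1mm]
u^0|_{t=0}=u_0, &\mbox{in }\Omega.
\end{array}\right.
\end{equation}

For smooth flows in the whole space the limit has long been understood \cite{K1}. Under the no-slip condition a strong boundary layer forms, and convergence is known only under special hypotheses such as analyticity \cite{SC}, or conditionally \cite{K2}. Slip conditions produce a weaker layer. Clopeau, Mikeli\'c and Robert \cite{CMR} treated plane domains, and Iftimie and Planas \cite{IP} proved $L^2$-convergence in three dimensions. Iftimie and Sueur \cite{IS} showed that the layer has amplitude $\sqrt\nu$ and obeys a linear equation, and they obtained the rate $\nu^{3/4}$ in $L^2$. Wang, Wang and Xin \cite{WWX} studied such expansions, also in $L^\infty$, for slip lengths depending on $\nu$. Masmoudi and Rousset \cite{MR} developed a theory in conormal Sobolev spaces which bounds $\|\nabla u^\nu\|_{L^\infty}$ uniformly in $\nu$ on a short time interval.

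For the condition \eqref{BC} and flat boundaries, convergence in higher Sobolev norms is due to Xiao and Xin \cite{XX1} and to Beir\~ao da Veiga and Crispo \cite{BVC1}. It fails for curved boundaries \cite{BVC2}. In general domains, Wang, Xin and Zang \cite[Theorem 3.4]{WXZ} proved for $u_0\in H^s$, $s\ge6$, that
\begin{equation}\label{rates}
\sup_{0\le t\le T}\|u^\nu-u^0\|_{H^1(\Omega)}\le C\nu^{\frac14},\qquad
\sup_{0\le t\le T}\|u^\nu-u^0\|_{L^\infty(\Omega)}\le C\nu^{\frac12}.
\end{equation}
Gie and Kelliher \cite{GK}, with a simple explicit corrector, and Xiao and Xin \cite{XX2}, with $L^2$- and $H^1$-estimates that need no corrector, gave more direct arguments for a wider class of slip conditions. Their $L^\infty$-estimates, as well as the $H^1$-estimate of \cite{XX2}, rely on \cite{MR}, and their exponents in $L^\infty$ stay below $\frac38$ and $\frac25$ respectively.

Our aim is a short proof of both estimates in \eqref{rates}. The difficulty is that the vorticity has a layer of size one and width $\sqrt\nu$, in which vortex stretching is as strong as diffusion. The proof in \cite{WXZ} controls the stretching by the theorem of \cite{MR}. It also needs a second velocity corrector, a pressure corrector, weighted Sobolev estimates of high order for the layer, and successive estimates of the remainder in $L^p$, $H^1$ and $W^{1,p}$. We replace all of this by three observations.
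\begin{enumerate}
\item If the fast variable is built from a defining function of $\Omega$ that moves with the Euler flow, the vorticity layer solves a heat equation along each particle path. It is then given by a formula, from which all the bounds we need can be read off.
\item Only the vorticity equation has to be solved approximately. The approximate velocity need not be divergence free, and it is never inserted into the momentum equation. Hence no further corrector and no pressure estimate are required.
\item The remainder is $O(\nu^{3/4})$ in $L^2$ by the basic energy estimate. As long as it is $O(\nu^{1/2})$ in $W^{1,4}$, it is therefore $o(\nu^{1/2})$ in $L^\infty$. This is small enough for the viscosity to absorb the stretching, so one $L^4$-estimate of the vorticity closes with no Lipschitz bound on $u^\nu$.
\end{enumerate}
The argument works for $u_0\in H^5$ and on every compact interval on which $u^0$ keeps this regularity.

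Several of the tools are borrowed. The linear, tangential layer is that of \cite{IS}, written for the vorticity and in another fast variable. A transported phase was used by Sueur \cite{Su} for the internal layers of vortex patches, and Coron, Marbach and Sueur \cite{CMS} analysed the slip layer along particle paths. Gie and Jung \cite{GJ} used a vorticity corrector in two dimensions. The $L^2$-estimate of Section 5 is that of Berselli and Spirito \cite{BS}. Vorticity estimates under \eqref{BC}, with the boundary integral reduced to lower order, appear in \cite{BVB,BVC1,WXZ}. Hardy's inequality has been a standard device for boundary layers since \cite{K2}. Our contribution is to combine these tools so that the estimate closes by itself.

Section 2 lists the classical facts that we quote. Section 3 contains the ansatz and the main theorem. The boundary layer is constructed in Section 4. The remainder is estimated in $L^2$ in Section 5 and in $W^{1,4}$ in Section 6, where the proof is completed.

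\section{Notation and preliminary results}

Throughout, $\Omega\subset\R^3$ is a bounded domain of class $C^7$, with no restriction on its topology, and $d(x)=\operatorname{dist}(x,\p\Omega)$. We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the norms of $L^p(\Omega)$ and $W^{k,p}(\Omega)$, and $\om^\nu=\curl u^\nu$, $\om^0=\curl u^0$. A weak solution means a Leray-Hopf solution, so that it satisfies the energy inequality. The positive constants $c$ and $C$ depend only on $\Omega$, $T$ and $u^0$.

\begin{Lemma}
The following inequalities hold:
\begin{align}
\int_{\p\Omega}|f|\dif\sigma&\le C\|f\|_{1,1}, && f\in W^{1,1}(\Omega),\label{trace}\\
\|f\|_\infty&\le C\|f\|_2^{1/7}\|f\|_{1,4}^{6/7}, && f\in W^{1,4}(\Omega),\label{GN}\\
\|f/d\|_4&\le C\|\nabla f\|_4, && f\in W^{1,4}_0(\Omega).\label{Hardy}
\end{align}
\end{Lemma}
\begin{proof}
These are the trace inequality \cite[Section 5.5]{Ev}, the Gagliardo-Nirenberg inequality \cite{Ni} and Hardy's inequality \cite{Ne}.
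\end{proof}

\begin{Lemma}\label{divcurl}
Let $p\in\{2,4\}$. If $v\in W^{1,p}(\Omega)$ is a vector field with $v\cdot\n=0$ on $\p\Omega$, then
$$\|v\|_{1,p}\le C\left(\|\curl v\|_p+\|\di v\|_p+\|v\|_2\right).$$
\end{Lemma}
\begin{proof}
With $\|v\|_p$ as the last term, this is the classical div-curl estimate \cite{BB,AS}. For $p=4$ use in addition $\|v\|_4\le\gamma\|v\|_{1,4}+C_\gamma\|v\|_2$ with small $\gamma$.
\end{proof}

We also recall the local existence theory for the two systems. Nothing in it is uniform in $\nu$.

\begin{Theorem}
If $u_0\in H^5(\Omega)$ is divergence free and tangent to $\p\Omega$, then for some $T>0$ the problem \eqref{EU} has a unique solution $u^0\in C([0,T];H^5(\Omega))$.
\end{Theorem}
\begin{proof}
See \cite{BB,Te}.
\end{proof}

\begin{Theorem}\label{local}
Fix $\nu>0$, and let $u_0\in H^2(\Omega)$ be divergence free and satisfy \eqref{BC}. There are $T_\nu\in(0,\infty]$ and a solution $u^\nu$ of \eqref{NS}-\eqref{BC} on $[0,T_\nu)$ such that, for all $T'<T_\nu$,
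\begin{equation}\label{class}
u^\nu\in C([0,T'];H^2)\cap L^2(0,T';H^3),\qquad \p_tu^\nu\in L^2(0,T';H^1).
\end{equation}
If $T_\nu<\infty$, then $\|u^\nu(t)\|_{1,2}$ is unbounded on $[0,T_\nu)$. Every weak solution with initial value $u_0$ equals $u^\nu$ on $[0,T_\nu)$.
\end{Theorem}
\begin{proof}
With the class $C([0,T'];H^1)\cap L^2(0,T';H^2)$ in place of \eqref{class}, this is the usual Galerkin theory of strong solutions; see \cite{XX1} and \cite[Section 2]{XX2}. We recall how the extra derivative is gained. Let $\mathbb P$ be the Leray projection and $S=I-\mathbb P\Delta$ the Stokes operator with the condition \eqref{BC}. It is positive and self-adjoint, $D(S^{1/2})=H^1\cap\mathbb PL^2$, and the norm of $D(S^{k/2})$ is equivalent to that of $H^k$ for $k=1,2,3$. Since $\|\mathbb P(u\cdot\nabla u)\|_{1,2}\le C\|u\|_{2,2}^2$, testing the Galerkin equations in the eigenbasis of $S$ with $S^2u$ gives
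$$\ddt\|Su\|_2^2+\nu\|S^{3/2}u\|_2^2\le C_\nu\left(1+\|Su\|_2^2\right)\|Su\|_2^2 .$$
As $u_0\in D(S)$, we obtain \eqref{class} for a short time. By Gronwall's lemma it persists while $\int_0^t\|Su^\nu\|_2^2$ is finite, hence up to any $T'<T_\nu$.
\end{proof}

\section{The asymptotic ansatz and the main result}

From now on $u_0\in H^5(\Omega)$ is divergence free and satisfies \eqref{BC}, and $T<\infty$ is any time such that \eqref{EU} has a solution $u^0\in C([0,T];H^5(\Omega))$. In particular $u^0\in C([0,T];C^3(\overline\Omega))$. We set
$$\e=\sqrt\nu\in(0,1],\qquad D_t=\p_t+u^0\cdot\nabla_x ,$$
so that $D_t\om^0=\om^0\cdot\nabla u^0$.

Let $X(s;t,x)$ be the position at time $s$ of the Euler particle that is at $x$ at time $t$. The maps $X(s;t,\cdot)$ are $C^3$ diffeomorphisms of $\overline\Omega$ which preserve $\p\Omega$, with bounds uniform in $s,t\in[0,T]$. Choose $\varphi_0\in C^3(\overline\Omega)$, positive in $\Omega$ and equal to $d$ near $\p\Omega$, and put
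$$\varphi(t,x)=\varphi_0(X(0;t,x)),\qquad N=\nabla\varphi .$$
Then $\varphi\in C([0,T];C^3(\overline\Omega))$ and $cd\le\varphi\le Cd$, and on $\p\Omega$ the vector $N$ is a nonzero multiple of $\n$. Moreover,
\begin{equation}\label{phase}
D_t\varphi=0,\qquad v\cdot D_tN=-(v\cdot\nabla u^0)\cdot N\quad\mbox{for all }v\in\R^3,
\end{equation}
the second identity being the gradient of the first.

The layer is described by profiles depending on $(t,x,z)\in[0,T]\times\overline\Omega\times[0,\infty)$. On a profile, $\nabla_x$ and $D_t$ act with $z$ held fixed.

\begin{Proposition}\label{profile}
There are continuous vector fields $u^b(t,x,z)$ and $\om^b(t,x,z)$, independent of $\nu$, such that
\begin{gather}
u^b\cdot N=\om^b\cdot N=0,\qquad N\times\p_zu^b=\om^b,\label{P1}\\
D_t\om^b-|N|^2\p_z^2\om^b=\om^b\cdot\nabla u^0+(\om^0\cdot N)\,\p_zu^b\quad\mbox{for }z>0,\label{P2}\\
\om^b|_{t=0}=0,\qquad (\om^0+\om^b|_{z=0})\times\n=0\quad\mbox{on }\p\Omega,\label{P3}\\
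|\nabla_x^j\p_z^ku^b|+|\nabla_x^j\p_z^k\om^b|\le Ce^{-z}\quad\mbox{for }0\le j\le2,\ 0\le k\le1.\label{P4}
\end{gather}
In addition, $\p_z^2\om^b$ and $\p_t\om^b$ are bounded on $\{z>0\}$.
\end{Proposition}

We define the approximate velocity and vorticity by
\begin{equation}\label{ansatz}
u^a=u^0+\e\,u^b\Big(t,x,\frac{\varphi(t,x)}{\e}\Big),\qquad
\om^a=\om^0+\om^b\Big(t,x,\frac{\varphi(t,x)}{\e}\Big),
\end{equation}
and the remainders by
$$R=u^\nu-u^a,\qquad \zeta=\om^\nu-\om^a .$$
Our main result reads as follows.

\begin{Theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded $C^7$ domain, and let $u_0\in H^5(\Omega)$ be divergence free and satisfy \eqref{BC}. Let $u^0\in C([0,T];H^5(\Omega))$ solve \eqref{EU}. There are $\nu_0>0$ and $C$ such that, for $0<\nu\le\nu_0$, the weak solution $u^\nu$ of \eqref{NS}-\eqref{BC} is unique and strong on $[0,T]$, and
$$\sup_{0\le t\le T}\|u^\nu-u^0\|_{1,2}\le C\nu^{\frac14},\qquad
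\sup_{0\le t\le T}\|u^\nu-u^0\|_\infty\le C\nu^{\frac12}.$$
Moreover, for $0\le t\le T$ and $2\le p<\infty$,
$$\|R\|_{1,4}\le C\nu^{\frac12},\qquad \|u^\nu-u^0\|_p\le C\nu^{\frac12+\frac1{2p}}.$$
\end{Theorem}

\begin{Remark}
The main theorem of \cite{WXZ}, Theorem 3.4 there, assumes $u_0\in H^s$ and $\p\Omega\in C^{s+2}$ with $s\ge6$, and is thus contained in Theorem \ref{main}. So is the $L^p$-rate, $3<p\le6$, of \cite[Theorem 3.2]{WXZ}. The other assertions of that auxiliary theorem concern the terms of the expansion used there. We neither use nor reprove them.
\end{Remark}

\section{Construction and estimates of the boundary layer}

In this section we prove Proposition \ref{profile} and deduce the properties of $(u^a,\om^a)$.

\begin{proof}[Proof of Proposition \ref{profile}]
\textbf{The formula.} Fix $\delta>0$ such that $\nabla\varphi_0\ne0$ on $\{\varphi_0\le2\delta\}$. The compact set $\Lambda=\{(t,x):\varphi(t,x)\le2\delta\}$ is a union of particle paths, and $c\le|N|\le C$ on it. Take a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[\delta,\infty)$. On $\Lambda$ define a matrix $A$ and vectors $g$, $h$ by
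$$Av=v\cdot\nabla u^0+\frac{\om^0\cdot N}{|N|^2}\,v\times N,\qquad
g=\chi(\varphi)\Big(\om^0-\frac{\om^0\cdot N}{|N|^2}N\Big),\qquad h=Ag-D_tg .$$
By \eqref{phase} and $D_t\om^0=\om^0\cdot\nabla u^0$, all three are smooth functions of $\varphi$, $N$ and $\nabla u^0$. Hence they are continuous on $\Lambda$, together with their $x$-derivatives up to order two.

For $0\le s\le t\le T$, let $\tau(t,s,x)$ and $a(t,s,x)$ solve the ordinary differential equations
\begin{equation}\label{ODE}
D_t\tau=|N|^2,\quad \tau|_{t=s}=0;\qquad\qquad D_ta=Aa,\quad a|_{t=s}=h(s,\cdot)
\end{equation}
along the particle paths in $\Lambda$. Let
$$E(\eta)=\frac1{\sqrt\pi}\int_\eta^\infty e^{-y^2/4}\dif y .$$
Then $E(0)=1$, $E(\infty)=0$, and $E(z/\sqrt\tau)$ solves the heat equation in the variables $(\tau,z)$. We set
\begin{equation}\label{formula}
\begin{aligned}
\om^b(t,x,z)&=\int_0^tE\bigg(\frac{z}{\sqrt{\tau(t,s,x)}}\bigg)\,a(t,s,x)\dif s,\\
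u^b(t,x,z)&=\frac{N}{|N|^2}\times\int_z^\infty\om^b(t,x,y)\dif y .
\end{aligned}
\end{equation}
Both fields vanish where $\varphi>\delta$, since $h$ and $a$ do. We extend them by zero outside $\Lambda$.

\textbf{The bounds.} Since $\tau=\int_s^t|N|^2(t',X(t';t,x))\dif t'$, and $a$ solves a linear equation with $C^2$ coefficients and data, we have
$$\tau\ge c(t-s),\qquad |\nabla_x^j\tau|\le C(t-s),\qquad |\nabla_x^ja|\le C\qquad(0\le j\le2).$$
In particular $\nabla_x\log\tau$ and $\nabla_x^2\log\tau$ are bounded. Put $\eta=z/\sqrt\tau$, so that $\nabla_x\eta=-\frac12\eta\nabla_x\log\tau$. For $j\le2$ and $k\le1$, the derivative $\nabla_x^j\p_z^k[E(\eta)a]$ is then a sum of terms $\tau^{-k/2}\eta^mE^{(m+k)}(\eta)$, $0\le m\le2$, with bounded coefficients. Using $\eta^2/8\ge z-2\tau$, we get
$$\big|\nabla_x^j\p_z^k[E(\eta)a]\big|\le C\tau^{-k/2}e^{-\eta^2/8}\le C(t-s)^{-k/2}e^{-z}.$$
The right side is integrable in $s$. This proves continuity and \eqref{P4} for $\om^b$, and then for $u^b$. Similarly, for $z>0$,
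$$|\p_z^2\om^b|\le C\int_0^\infty z\,y^{-3/2}e^{-cz^2/y}\dif y=C\int_0^\infty y^{-3/2}e^{-c/y}\dif y<\infty .$$

\textbf{The identities.} By \eqref{phase}, $(Av)\cdot N=-v\cdot D_tN$ for every $v$. Therefore
$$h\cdot N=-D_t(g\cdot N)=0,\qquad D_t(a\cdot N)=0 .$$
It follows that $a\cdot N=0$, and so $\om^b\cdot N=0$. By \eqref{formula}, $u^b\cdot N=0$ and $\p_zu^b=|N|^{-2}\,\om^b\times N$. This gives \eqref{P1}.

For $z>0$ we apply $D_t$ to the first formula in \eqref{formula}. The endpoint $s=t$ contributes nothing, because $E(\infty)=0$. Thus \eqref{ODE} and the heat equation yield
$$D_t\om^b=|N|^2\p_z^2\om^b+A\om^b .$$
This is \eqref{P2}, and it shows that $\p_t\om^b$ is bounded.

Clearly $\om^b|_{t=0}=0$. Finally, $\om^b|_{z=0}=\int_0^ta\dif s$ satisfies $(D_t-A)\,\om^b|_{z=0}=h$, whence
$$(D_t-A)\big(\om^b|_{z=0}+g\big)=0 .$$
On $\p\Omega$ the vector $g$ is the tangential part of $\om^0$, and it vanishes at $t=0$ because $u_0$ satisfies \eqref{BC}. Since $\p\Omega$ is invariant under the flow, $\om^b|_{z=0}=-g$ on $\p\Omega$ for all $t$. This proves \eqref{P3}.
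\end{proof}

\begin{Lemma}\label{approx}
We have $\om^a|_{t=0}=\curl u_0$, and $u^a\cdot\n=0$, $\om^a\times\n=0$ on $\p\Omega$. For $0\le t\le T$,
\begin{equation}\label{size}
\|u^a-u^0\|_\infty\le C\e,\qquad \|u^a-u^0\|_2\le C\e^{3/2},\qquad \|u^a-u^0\|_{1,2}\le C\e^{1/2}.
\end{equation}
Furthermore, the following bounds hold pointwise in $[0,T]\times\Omega$:
\begin{gather}
|\di u^a|+|\curl u^a-\om^a|\le C\e,\qquad |\nabla u^a|+|\om^a|+|\di\om^a|\le C,\label{A1}\\
|v\cdot\nabla\om^a|\le C\Big(|v|+\frac{|v\cdot N|}{d}\Big)\quad\mbox{for all }v\in\R^3,\label{A2}\\
|\rho|\le C\e,\quad\mbox{where }\rho=\p_t\om^a+u^a\cdot\nabla\om^a-\nu\Delta\om^a-\om^a\cdot\nabla u^a .\label{A3}
\end{gather}
\end{Lemma}
\begin{proof}
The initial and boundary values follow from \eqref{P1} and \eqref{P3}. In what follows, profiles are evaluated at $z=\varphi/\e$ after differentiation. By the chain rule,
\begin{equation}\label{chain}
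\p_i(u^a-u^0)=N_i\,\p_zu^b+\e\,\p_{x_i}u^b,\qquad
\p_i(\om^a-\om^0)=\frac{N_i}{\varphi}\,z\p_z\om^b+\p_{x_i}\om^b .
\end{equation}
With \eqref{P4} and $\varphi\ge cd$, the second identity gives \eqref{A2}, and the first gives
$$|u^a-u^0|+\e|\nabla(u^a-u^0)|\le C\e\,e^{-cd/\e}.$$
Since $\|e^{-cd/\e}\|_2\le C\e^{1/2}$, this proves \eqref{size}. By \eqref{chain} and \eqref{P1},
$$\di u^a=\e\di_xu^b,\qquad \curl u^a=\om^a+\e\curl_xu^b,\qquad \di\om^a=\di_x\om^b,$$
and \eqref{A1} follows.

For \eqref{A3}, we use $D_t\varphi=0$, \eqref{P4} and $\om^b\cdot N=0$ to compute
\begin{align*}
D_t\om^a&=\om^0\cdot\nabla u^0+D_t\om^b,\\
\nu\Delta\om^a&=|N|^2\p_z^2\om^b+\e\,(2N\cdot\nabla_x+\Delta\varphi)\p_z\om^b+\e^2(\Delta_x\om^b+\Delta\om^0)\\
&=|N|^2\p_z^2\om^b+O(\e),\\
\om^a\cdot\nabla u^a&=(\om^0+\om^b)\cdot\nabla u^0+(\om^0\cdot N)\,\p_zu^b+O(\e).
\end{align*}
Also $(u^a-u^0)\cdot\nabla\om^a=O(\e)$, by \eqref{A2} and $u^b\cdot N=0$. The terms of order one in $\rho$ now cancel by \eqref{P2}.
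\end{proof}

\section{$L^2$-bound of the remainder $R$}

In this section and the next, $u^\nu$ is the solution of Theorem \ref{local}, and $t$ ranges over $J=[0,T]\cap[0,T_\nu)$. The constants do not depend on $T_\nu$. The first estimate below is known \cite{IS,BS}; we include its proof.

\begin{Lemma}\label{L2}
For $t\in J$ we have $\|u^\nu-u^0\|_2\le C\e^{3/2}$ and $\|R\|_2\le C\e^{3/2}$.
\end{Lemma}
\begin{proof}
The difference $w=u^\nu-u^0$ is divergence free and tangent to $\p\Omega$, and
$$\p_tw+u^\nu\cdot\nabla w+w\cdot\nabla u^0+\nabla(\pi^\nu-\pi^0)=-\nu\curl\om^\nu .$$
Multiply by $w$ and integrate. Since $\om^\nu\times\n=0$ on $\p\Omega$ and $\om^\nu=\curl w+\om^0$,
$$\frac12\ddt\|w\|_2^2+\nu\|\curl w\|_2^2\le C\|w\|_2^2+\nu\Big|\int_\Omega\om^0\cdot\curl w\dif x\Big| .$$
We integrate the last term by parts. Then \eqref{trace} for $|w|^2$, Lemma \ref{divcurl} and Young's inequality bound it by
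\begin{align*}
C\nu\big(\|w\|_2+\|w\|_{L^2(\p\Omega)}\big)&\le C\nu\|w\|_2+C\nu\|w\|_2^{1/2}\|\curl w\|_2^{1/2}\\
&\le\nu\|\curl w\|_2^2+C\|w\|_2^2+C\nu^{3/2}.
\end{align*}
As $w(0)=0$, Gronwall's lemma gives $\|w\|_2^2\le C\nu^{3/2}=C\e^3$. The bound for $R$ follows from \eqref{size}.
\end{proof}

\section{$W^{1,4}$-estimate of the remainder $R$}

We now prove Theorem \ref{main} by showing that
$$Y(t)=1+\e^{-4}\|\zeta(t)\|_4^4$$
is bounded on $J$ uniformly for small $\e$. By \eqref{BC} and Lemma \ref{approx}, we have $Y(0)=1$ and
\begin{equation}\label{bc}
R\cdot\n=0,\quad \zeta\times\n=0\quad\mbox{on }\p\Omega,\qquad\qquad |\di\zeta|\le C\quad\mbox{in }\Omega .
\end{equation}
Moreover $|\di R|+|\curl R-\zeta|\le C\e$ by \eqref{A1}. Hence Lemmas \ref{divcurl} and \ref{L2}, followed by \eqref{GN}, give
\begin{equation}\label{RY}
\|R\|_{1,4}\le C\e Y^{1/4},\qquad
\|R\|_\infty\le C\big(\e^{3/2}\big)^{1/7}\big(\e Y^{1/4}\big)^{6/7}=C\e\,(\e Y^3)^{1/14}.
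\end{equation}

Subtracting the definition of $\rho$ in \eqref{A3} from the vorticity equation
$$\p_t\om^\nu+u^\nu\cdot\nabla\om^\nu-\nu\Delta\om^\nu-\om^\nu\cdot\nabla u^\nu=0,$$
we find
\begin{equation}\label{zeta}
\p_t\zeta+u^\nu\cdot\nabla\zeta-\nu\Delta\zeta=\zeta\cdot\nabla R+F,
\end{equation}
where
$$F=\zeta\cdot\nabla u^a+\om^a\cdot\nabla R-R\cdot\nabla\om^a-\rho .$$
For fixed $\e$, Proposition \ref{profile} shows that $\om^a$, $\nabla\om^a$, $\nabla^2\om^a$ and $\p_t\om^a$ are bounded. With \eqref{class}, this gives $\zeta\in L^2_tH^2\cap H^1_tL^2\subset C_tH^1$ on compact subintervals of $J$. Since $H^1\subset L^6$, the function $Y$ is absolutely continuous there, and we may multiply \eqref{zeta} by $|\zeta|^2\zeta$ and integrate by parts. The transport term drops out. Writing $\mathcal D=\int_\Omega|\zeta|^2|\nabla\zeta|^2\dif x$, we obtain for almost every $t$
\begin{equation}\label{energy}
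\begin{aligned}
\frac{\e^4}{4}Y'+\nu\mathcal D
&\le\int_\Omega|\zeta|^2\zeta\cdot F\dif x
+\nu\int_{\p\Omega}|\zeta|^2\zeta\cdot\p_{\n}\zeta\dif\sigma
+\int_\Omega|\zeta|^2\zeta\cdot(\zeta\cdot\nabla R)\dif x\\
&\equiv I_1+I_2+I_3 .
\end{aligned}
\end{equation}

\textbf{Estimate of $I_1$.} The function $R\cdot N$ vanishes on $\p\Omega$. So \eqref{A2} and Hardy's inequality \eqref{Hardy} give $\|R\cdot\nabla\om^a\|_4\le C\|R\|_{1,4}$. With \eqref{A1}, \eqref{A3} and \eqref{RY}, we get $\|F\|_4\le C\e Y^{1/4}$. Therefore
\begin{equation}\label{I1}
I_1\le\|F\|_4\|\zeta\|_4^3\le C\e^4Y .
\end{equation}

\textbf{Estimate of $I_2$.} On $\p\Omega$ we have $\zeta=\lambda\n$ for a scalar $\lambda$. If $e_1,e_2$ is an orthonormal basis of the tangent plane and $\kappa=\sum_ie_i\cdot\p_{e_i}\n$, then
$$\di\zeta=\n\cdot\p_{\n}\zeta+\sum_{i=1}^2e_i\cdot\p_{e_i}(\lambda\n)=\n\cdot\p_{\n}\zeta+\kappa\lambda .$$
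By \eqref{bc}, it follows that
$$\zeta\cdot\p_{\n}\zeta=\lambda\di\zeta-\kappa\lambda^2\le C(|\zeta|+|\zeta|^2)\quad\mbox{on }\p\Omega .$$
We apply \eqref{trace} to $|\zeta|^3+|\zeta|^4$, and then use Young's inequality and $\nu|\zeta|^2\le\e^4+|\zeta|^4$:
\begin{equation}\label{I2}
\begin{aligned}
I_2&\le C\nu\int_\Omega\big(|\zeta|^2+|\zeta|^3\big)\big(|\zeta|+|\nabla\zeta|\big)\dif x\\
&\le\frac\nu2\mathcal D+C\nu\int_\Omega\big(|\zeta|^2+|\zeta|^4\big)\dif x\le\frac\nu2\mathcal D+C\e^4Y .
\end{aligned}
\end{equation}

\textbf{Estimate of $I_3$.} We move the derivative off $R$. The boundary integrand $|\zeta|^2(\zeta\cdot\n)(\zeta\cdot R)$ vanishes, since $\zeta$ is normal and $R$ is tangential. Hence, by \eqref{RY},
\begin{equation}\label{I3}
\begin{aligned}
I_3&=-\sum_{i,j}\int_\Omega R_j\,\p_i\big(|\zeta|^2\zeta_i\zeta_j\big)\dif x
\le C\|R\|_\infty\|\zeta\|_4^2\,\mathcal D^{1/2}\\
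&\le\frac\nu2\mathcal D+\frac C\nu\|R\|_\infty^2\|\zeta\|_4^4
\le\frac\nu2\mathcal D+C(\e Y^3)^{1/7}\e^4Y .
\end{aligned}
\end{equation}

\textbf{End of the proof.} By \eqref{energy}-\eqref{I3}, there is $C_0>0$, independent of $\e$, such that
$$Y'\le C_0\big(1+(\e Y^3)^{1/7}\big)Y\quad\mbox{a.e. on }J,\qquad Y(0)=1 .$$
Let $\e\le\e_0=\frac12e^{-6C_0T}$, that is, $\nu\le\nu_0=\e_0^2$. On any interval $[0,t]\subset J$ where $\e Y^3\le1$, we have $Y\le e^{2C_0T}$, and hence $\e Y^3\le\frac12$. By continuity, $Y\le e^{2C_0T}$ on all of $J$. Thus \eqref{RY} becomes
\begin{equation}\label{final}
\|\zeta\|_4+\|R\|_{1,4}\le C\e,\qquad \|R\|_\infty\le C\e^{15/14}.
\end{equation}
Since $u^\nu-u^0=(u^a-u^0)+R$, we conclude from \eqref{size} and \eqref{final} that
$$\|u^\nu-u^0\|_{1,2}\le C\e^{1/2}=C\nu^{\frac14},\qquad \|u^\nu-u^0\|_\infty\le C\e=C\nu^{\frac12}\qquad\mbox{on }J .$$
In particular $u^\nu$ is bounded in $H^1$ on $J$. By Theorem \ref{local}, $T_\nu>T$, so that $J=[0,T]$, and every weak solution coincides with $u^\nu$ on this interval. Finally, by Lemma \ref{L2},
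$$\|u^\nu-u^0\|_p\le\|u^\nu-u^0\|_2^{2/p}\,\|u^\nu-u^0\|_\infty^{1-2/p}\le C\nu^{\frac12+\frac1{2p}} .$$
Theorem \ref{main} is proved. \qed

\begin{Remark}
Both exponents in \eqref{rates} are optimal whenever $\om^0(t_0,x_0)\times\n\ne0$ for some $t_0\in(0,T]$ and $x_0\in\p\Omega$, as in the example of \cite{BVC2}. Indeed, by \eqref{P3} and continuity, $|\om^b(t_0,x,z)|\ge c$ for $(x,z)$ near $(x_0,0)$. By \eqref{P1}, also $u^b(t_0,x_0,z_0)\ne0$ for some $z_0>0$. So at time $t_0$ and for small $\e$,
$$\|\om^a-\om^0\|_2\ge c\e^{1/2},\qquad \|u^a-u^0\|_\infty\ge c\e ,$$
while the remainders are of smaller order by \eqref{final}. In particular, the $H^1$-rate $\nu^{(1-s)/2}$, stated for all $s>0$ in the arXiv version of \cite{XX2}, cannot hold for such flows when $s<\frac12$. The trace inequality in $H^s(\Omega)$ used there requires $s>\frac12$.
\end{Remark}

\end{document}
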